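\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\mA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[The refined Gross-Prasad formula]
{A shorter proof of the refined Gross-Prasad formula
for $(\mathrm{SO}(5),\mathrm{SO}(2))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furusawa and Morimoto proved the Ichino-Ikeda type formula for the Bessel
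periods of all tempered cuspidal representations in the case of
$(\mathrm{SO}(5),\mathrm{SO}(2))$. We give a shorter proof. We regard the
formula as an identity of hermitian forms on a near equivalence class, and
show by a single argument that such identities pass through the relevant
theta lifts. The local part of the argument is an absolutely convergent
Fourier inversion, which is the same at all places.
\end{abstract}

\maketitle

\section{Introduction}

An Ichino-Ikeda type formula says that the squared absolute value of a period
of a cusp form is a multiple of the corresponding integral of a matrix
coefficient, and that the multiple is essentially a central $L$-value. Such
formulas refine the conjecture of Gross and Prasad~\cite{GP}. They were
proposed by Ichino and Ikeda~\cite{II} in co-dimension one and by
Liu~\cite{Liu} for Bessel periods.

For $(\mathrm{SO}(5),\mathrm{SO}(2))$, Liu~\cite{Liu} and Corbett~\cite{Co}
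treated Yoshida lifts to the split group. Furusawa and Morimoto~\cite{FM}
then treated every tempered representation, with the help of their companion
paper~\cite{FM2}, and deduced the generalized B\"ocherer conjecture. Our
purpose is to prove their formula more simply and in the same generality.

\subsection{Notation}
Let $F$ be a number field with adele ring $\mA$, and fix a non-trivial
character $\psi$ of $\mA/F$. Let $E/F$ be a quadratic extension with
quadratic character $\chi_E$, and let $\Lambda$ be a character of
$\mA_E^\times/E^\times\mA^\times$. Automorphic induction is written $\AI$.
We put $[X]=X(F)\backslash X(\mA)$. For a similitude group $G$, we write
$\lambda$ for the similitude character, $G^1$ for its kernel and $\bar G$ for
the adjoint group. Cusp forms on $G$ are smooth and have trivial central
character.

\subsection{Bessel periods}
Let $D$ be a quaternion algebra over $F$ containing $E$, and let $G_D$ be the
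similitude group of the hyperbolic hermitian plane $D^2$. Then $\bar G_D$ is
a form of $\mathrm{SO}(5)$, and $G_D=\mathrm{GSp}_4$ if $D$ is split. The
unipotent radical $N$ of the Siegel parabolic subgroup is the space of
elements of $D$ of trace zero. Take $\xi\in D$ of trace zero with $F(\xi)=E$.
The character $\psi_\xi(u)=\psi(\mathrm{tr}_D(\xi u))$ of $[N]$ is fixed by
the torus $T=E^\times/F^\times$ of scalar matrices. The Bessel period is
\[
B_{\xi,\Lambda,\psi}(f)=\int_{[T]}\int_{[N]}
f(ut)\,\Lambda(t)^{-1}\psi_\xi(u)^{-1}\,du\,dt .
\]

\subsection{Refined Gross-Prasad conjecture}
Let $\pi$ be an irreducible cuspidal tempered automorphic representation of
$\bar G_D(\mA)$, and let $\Pi$ be its transfer to $\mathrm{GL}_4$
\cite{Ar,Is}. It is an isobaric sum of $\ell(\pi)\in\{1,2\}$ distinct
cuspidal representations of symplectic type.

In the following statement the period and the Petersson product
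$(\ ,\ )_\pi=\prod_v(\ ,\ )_{\pi_v}$ are taken with Tamagawa measures, and
$dt=C_\xi\prod_v dt_v$. We write $\alpha_v$ for Liu's regularized integral of
matrix coefficients over $TN(F_v)$, which is recalled in \ref{ss:local}. Put
\[
\mathcal L=\zeta_F(2)\zeta_F(4)\,
\frac{L(\frac12,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)\,L(1,\chi_E)},
\]
let $\mathcal L_v$ be its local factor, and set
$\alpha_v^\natural=\mathcal L_v^{-1}\alpha_v$.

\begin{theorem}[{\cite[Theorem~1.2]{FM}}]\label{main}
For every non-zero $f=\otimes_v f_v\in\pi$,
\begin{equation}\label{e:main}
\frac{|B_{\xi,\Lambda,\psi}(f)|^2}{(f,f)_\pi}
=2^{-\ell(\pi)}\,C_\xi\,\mathcal L\,
\prod_v\frac{\alpha_v^\natural(f_v,f_v)}{(f_v,f_v)_{\pi_v}} .
\end{equation}
\end{theorem}

\begin{Remark}
For non-split $D$, the number $\ell(\pi)$ is defined in \cite{FM} through a
generic representation which is a twist of $\pi$ at almost every place. The
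two definitions agree, because $\ell(\pi)=2$ exactly when the degree five
$L$-function has a pole at $s=1$.
\end{Remark}

\subsection{Method}
We keep the chain of theta lifts found by Furusawa and Morimoto:
\[
G_D\longrightarrow \mathrm{GSO}(Y)\sim\mathrm{GU}(V)
\longrightarrow\mathrm{GU}_{2,2}\sim\mathrm{GSO}_{4,2}
\longleftarrow\mathrm{GSp}_4\longrightarrow
\mathrm{GSO}_{3,3}\sim\mathrm{GL}_4 .
\]
Here $\sim$ is an isomorphism of adjoint groups. They follow an irreducible
representation along the chain and factorize its periods. For each lift they
prove a local identity, by stable integrals at finite places and by partial
Fourier transforms at infinite places. We make three changes.
\begin{enumerate}
\item We compare two hermitian forms on a whole near equivalence class. The
lifts need not be irreducible or non-zero, and no period is factorized. Unless
$\Pi\simeq\Pi\otimes\chi_E$, the chain covers the case of a vanishing period
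with no further argument.
\item There is one local identity (Lemma~\ref{l:local}). By continuity we may
replace the matrix coefficient in it by a compactly supported function, and
then everything converges absolutely. The estimate which gives continuity also
shows that the lifts are tempered. So no explicit local theta correspondence
is needed at ramified or archimedean places.
\item The first and third lifts contribute the same constant, which cancels.
We never determine a component group for a unitary group, and we do not use the
endoscopic classification for unitary groups.
\end{enumerate}
When the first or the last lift may fail to be cuspidal, $\pi$ comes from a
form of $\mathrm{GSO}_4$. The same local identity then reduces the theorem to
Waldspurger's formula. This is the route of \cite{PT,Liu,Co}.

The period formulas we quote are the Rallis inner product formula, the
Rankin-Selberg formula for Whittaker periods on $\mathrm{GL}_4$, and
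Waldspurger's formula. We also quote standard non-vanishing criteria for theta
lifts, the classification for $\mathrm{SO}(5)$, and uniqueness in the local
Gross-Prasad conjecture. The unitary analogues of the last two are used in
\cite{FM}. No result of \cite{FM} or \cite{FM2} is used. One could cut the
chain by quoting Beuzart-Plessis and Chaudouard~\cite{BPC} or Lapid, Mao and
Morimoto~\cite{LMM}. Their theorems are much harder than the steps they would
replace, and we do not use them.

Several of our tools are borrowed. The treatment of regularized periods by
continuity comes from Sakellaridis and Venkatesh~\cite{SV} and
Beuzart-Plessis~\cite{BP}. Our view of the Rallis formula is close to those of
Sakellaridis~\cite{Sa} and Gan and Wan~\cite{GW}. Estimates like
Lemma~\ref{l:estimate} occur in Gan and Ichino~\cite{GI} and Xue~\cite{Xue},
and Lemma~\ref{l:dense} is an easy case of the analysis of Gomez and
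Zhu~\cite{GZ}. Local comparisons of Whittaker forms under theta lifts are also
made in \cite[Section~12]{LMM}.

\subsection{Organization of the paper}
Section~2 restates the theorem. Section~3 describes the dual pairs and pulls
back the global periods. Section~4 collects the results on theta lifts that we
quote. The transfer of explicit formulas is proved in Section~5. It is applied
to Whittaker periods in Section~6 and to Bessel periods in Section~7.

\section{Preliminaries}

\subsection{Measures}
From now on $S$ is a large finite set of places. It contains the archimedean
places and generators of the ideal class groups of $F$ and $E$, and all groups,
base points and characters under discussion are unramified outside it. Put
$F_S=\prod_{v\in S}F_v$. A cusp form is called \emph{unramified} if it is
fixed by the integral points outside $S$. \emph{All $L$-functions below are
partial, with the factors in $S$ removed.}

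For a unimodular group $X$, we give $X(F_S)$ the measure defined by the
self-dual measures and a gauge form which is a generator outside $S$. We give
$X(\mathcal O_v)$ volume one for $v\notin S$. Periods and theta lifts are
taken with these measures. Petersson products $(\ ,\ )$ are taken with
\emph{probability} measures.

\subsection{Local periods}\label{ss:local}
We shall meet pairs $(R,\chi)$, where $R$ is a Whittaker subgroup, a Bessel
subgroup or a torus in an adjoint group $\bar G$, and $\chi$ is a unitary
character of $[R]$. Put $P(f)=\int_{[R]}f\chi^{-1}$.

Let $\Xi$ be Harish-Chandra's function on $\bar G(F_S)$ and let
$\varsigma\ge1$ be a logarithmic norm. The weak Schwartz space $C^w(\bar G)$
consists of the uniformly smooth functions whose left and right derivatives
are all $O(\Xi\varsigma^d)$ for one $d$. It contains the smooth matrix
coefficients of tempered representations, and $C_c^\infty$ is dense in it. We
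use the following standard fact \cite[Section~3]{Liu},
\cite[Lemma~6.5.1, Proposition~7.1.1]{BP}, \cite[Section~6.3]{SV}.
\begin{quote}
There is a continuous functional $\alpha$ on $C^w(\bar G)$ such that
$\alpha(\Phi)=\int_{R(F_S)}\Phi\chi^{-1}$ whenever the integral converges
absolutely. On matrix coefficients it is the product of the usual regularized
local periods.
\end{quote}
We recall the construction. For the tori the integral always converges.
Otherwise the unipotent part of $\chi$ is $\psi\circ\mu$ with
$\mu:R\to\mathbb G_a$, and $\Xi\varsigma^d\prod_v(1+|\mu|_v)^{-1}$ is
integrable on $R(F_S)$. So the integral of $\Phi$, twisted by the toric part of
$\chi$, along the fibres of $\mu$ is a tempered measure on $F_S$. Conjugation
by a cocharacter rescales $\mu$, so the Fourier transform of this measure is
smooth on $F_S^\times$. Its value at $1$ is $\alpha(\Phi)$.

We write $\alpha(f,f')$ for $\alpha$ applied to $g\mapsto(gf,f')$. A space of
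cusp forms is \emph{tempered} if these functions lie in $C^w(\bar G)$.

\subsection{Explicit formulas}\label{ss:constants}
\begin{Definition}
A tempered space $\cV$ of cusp forms \emph{has constant $C$} for $(R,\chi)$ if
\[
P(f)\overline{P(f')}=C\,\alpha(f,f')
\quad\text{for all unramified $f,f'\in\cV$.}
\]
\end{Definition}
Both sides are allowed to vanish. Both are continuous, so it is enough to check
the identity on a dense subspace. We start from two known cases.

A tempered cuspidal representation $\Pi$ of $\mathrm{PGL}_4(\mA)$ has
Whittaker constant
\begin{equation}\label{e:gl4}
\zeta_F(2)\zeta_F(3)\zeta_F(4)\,/\,L(1,\Pi,\Ad),
\end{equation}
where $\Ad$ has degree $15$ \cite[Theorem~4.1]{LM}.

Let $K$ be $F\times F$ or $E$, and let $Q$ be a quaternion algebra over $K$
containing $E\otimes K$. Let $\tau$ be a tempered cuspidal representation of
$Q^\times/K^\times$. For the torus $(E\otimes K)^\times/K^\times$ and the
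character $\Lambda\circ\mathrm N_{E\otimes K/E}$, it has constant
\begin{equation}\label{e:wald}
\zeta_K(2)\,L(\tfrac12,\AI(\tau)\times\AI(\Lambda))\,/\,L(1,\tau,\Ad).
\end{equation}
This is Waldspurger's formula~\cite{Wa1}. For $K=E$ the torus is split, the
period is Hecke's integral, and $\alpha\neq0$ on $\tau$.

Formula \eqref{e:main} says that $\pi$ has Bessel constant
\begin{equation}\label{e:CB}
C_B=2^{1-\ell(\pi)}\,L(\tfrac12,\pi\times\AI(\Lambda))\,C_W,
\qquad C_W=\frac{\zeta_F(2)\zeta_F(4)}{L(1,\pi,\Ad)} .
\end{equation}
Indeed, our measure on $T(\mA)$ is $L(1,\chi_E)$ times the Tamagawa measure,
and $(\ ,\ )_\pi=2(\ ,\ )$. The factors $\mathcal L_v$ with $v\in S$ cancel in
\eqref{e:main}, and the normalized local periods outside $S$ equal $1$ by
\cite[Theorem~2.2]{Liu}.

In particular the identity for given $f,f'$ does not depend on $S$. By
\cite[Proposition~2.14]{LM}, the same is true of the Whittaker identities in
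Section~6. We may therefore enlarge $S$ according to the vectors considered.

\subsection{Near equivalence classes}
Fix $\Pi$. Let $\cA_D$ be the sum of the irreducible cuspidal representations
of $\bar G_D(\mA)$ with transfer $\Pi$, and write $\cA$ for $\cA_D$ when $D$
is split. By \cite{Ar,Is}, $\Pi$ is tempered, $\cA_D$ is multiplicity free, and
its local components lie in the packets of the $\Pi_v$. Moreover $\cA$
contains a globally generic member. Each tempered local packet, taken over all
$D_v\supset E_v$, carries exactly one Bessel functional up to scalars
\cite{Wa2,Luo,JSZ}. Hence:
\begin{itemize}
\item[(U)] On the unramified forms in $\bigoplus_D\cA_D$, the continuous
$(TN(F_S),\Lambda\psi_\xi)$-equivariant functionals form a space of dimension
at most one.
\end{itemize}
Here $D$ runs over the algebras containing $E$ which split outside $S$. For a
given $D$, all choices of $(\xi,\Lambda^{\pm1})$ are conjugate under $G_D(F)$.

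Let $\chi_K$ be the character attached to $K$, and let
$L(s,\std\otimes\chi_K)=L(s,\Pi,\wedge^2\otimes\chi_K)/L(s,\chi_K)$ be the
twisted degree five $L$-function. It does not vanish at $s=1$, and neither do
the twisted symmetric square, Rankin-Selberg and Asai $L$-functions
below~\cite{Sh}. We have $L(s,\pi,\Ad)=L(s,\Pi,\mathrm{Sym}^2)$.

\section{Pull-back of periods}

\subsection{The dual pairs}\label{ss:pairs}
We lift from $G$ to $H$ in three cases. In each, $\omega$ is the Weil
representation of $\{(g,h):\lambda(g)=\lambda(h)\}$, trivial on the diagonal
centre. It is realized on Schwartz functions on a vector space $\cX$. We
specify an open set of \emph{regular} points, a subvariety $\cX_0$, an
evaluation functional $\ev$, and groups
\[
G_0\lhd R\subset\bar G,\qquad U\lhd R'\subset\bar H,\qquad R/G_0=R'/U=A .
\]
Here $G_0\subset G^1$, and $U$ is the unipotent radical of a maximal parabolic
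subgroup. Each $a\in A$ has a representative $(a_G,a_H)$ with equal
similitudes.

\subsubsection*{Case I}
Let $G=G_D$ and $H=\mathrm{GSO}(Y)$. Here $Y$ is the skew-hermitian space of
rank three over $D$ with anti-diagonal Gram matrix $(\eta,\eta,\eta)$, and
$K=F[\eta]$. Let $U=\{u(y,z):y\in D,\ z\in F\}$ be the Heisenberg group attached
to an isotropic $D$-line.

We use the mixed model. Thus $\cX=D^2$, and functions take values in the
Schr\"odinger model $\omega_0=\cS(D)$ for the space $\langle\eta\rangle$. If
$\rho_0$ is the Heisenberg representation on $\omega_0$, then
\[
\omega(g)\phi(x)=\omega_0(g)\phi(xg),\qquad
\omega(u(y,z))\phi(x)=\psi(z(x,x))\,\rho_0(x\otimes y)\phi(x)
\]
for $g\in G^1$. The Levi factor $D^\times$ of $H$ acts by scalars on $x$.

Call $x$ regular if its annihilator in $D$ is zero, and let
$\cX_0=\{(x,x)=0\}$. The stabilizer of $x_0=(0,1)$ is $G_0=N$. The operator
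$\rho_0(x_0\otimes y)$ is multiplication by a character of $D$, and this
identifies $D$ with its dual. So $\ev(\phi)=\phi(x_0)(y_0)$ is an
eigenfunctional of $U$ for each $y_0\in D$. It is also an eigenfunctional of
$N$, and we fix signs so that the eigencharacter is
$\psi_{\bar y_0\eta y_0}^{-1}$. We use two choices.
\begin{itemize}
\item[($\mathrm I_B$)] Take $\eta=\xi$, $y_0=1$ and $A=T$, acting by scalar
matrices on both sides. Then $R=TN$, and $R'=TU$ is the Bessel subgroup of
$\bar H$.
\item[($\mathrm I_W$)] Take $D$ split, $K=E$ or $F\times F$, and $y_0$ of rank
one with $\bar y_0\eta y_0\ne0$. Let $A\simeq\mathbb G_a$ be the unipotent
subgroup of $D^\times$ fixing $y_0$, embedded in both Levi factors so that the
pair fixes $x_0$. Then $R$ and $R'$ are maximal unipotent subgroups.
\end{itemize}
In Case $\mathrm I_W$ we write $x=(x_1,x_2)\in(F^4)^2$ and $y=(y_1,y_2)\in K^2$,
so that $x\otimes y=x_1\otimes y_1+x_2\otimes y_2$ and $a_H$ acts by
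$x_2\mapsto x_2+ax_1$. The character of $U$ then depends only on $y_2$.

\subsubsection*{Case II}
Let $G=\mathrm{GU}(V)$, with $V$ hermitian of dimension four over $E$, and let
$H=\mathrm{GU}_{2,2}$. Let $U=\{n(b)\}$ be the Siegel unipotent radical,
$\cX=V^2$, and $q(x)$ the Gram matrix of $x$. Define
$\Lambda_1(z/\bar z)=\Lambda(z)$. We normalize $\omega$ by
\begin{gather*}
\omega(n(b))\phi(x)=\psi(\mathrm{tr}\,bq(x))\phi(x),\qquad
\omega(m(c))\phi(x)=\Lambda(\det c)\,|\det c|_E^2\,\phi(xc),\\
\omega(g,\mathrm{diag}(1_2,\lambda(g)1_2))\phi(x)
=\Lambda_1(\lambda(g)^{-2}\det g)^{-1}|\lambda(g)|^{-4}\phi(g^{-1}x).
\end{gather*}
Regular points are the linearly independent pairs. Take a regular
$x_0=(e_1,e_2)$ with $e_1$ isotropic and $e_2\perp e_1$ anisotropic. Put
$\ev(\phi)=\phi(x_0)$ and $\cX_0=\{q(x)=q(x_0)\}$, and let $G_0$ be the
stabilizer of $x_0$. Let $A=E$ be the upper unipotent subgroup of
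$\mathrm{GL}_2(E)$. Then $R'$ is a maximal unipotent subgroup, and
\[
R=\{r\in\mathrm U(V): re_1=e_1,\ re_2\in e_2+Ee_1\}
\]
is the Bessel subgroup, an extension of $\mathrm U(1)$ by a Heisenberg group.

\subsubsection*{Case III}
Let $G=\mathrm{GSO}(Y')$ and $H=G_D$, where
$Y'=\langle\xi\rangle\perp\langle\xi'\rangle$ is skew-hermitian over $D$ with
discriminant algebra $K=F\times F$ or $E$. Then $\bar G=Q^\times/K^\times$ for
a quaternion algebra $Q$ over $K$. We use the Schr\"odinger model on $\cX=Y'$,
with $U=N$ and $q(x)=(x,x)$. Call $x$ regular if $q(x)$ is invertible. Let
$x_0$ be the first basis vector, and define $\ev$, $\cX_0$ and $G_0$ as in
Case II.

Let $R$ be the diagonal torus, $A=T$ and $R'=TN$. The roots
$\varepsilon_1\pm\varepsilon_2$ identify $R$ with
$(E\otimes K)^\times/K^\times$. Their sum is $2\varepsilon_1$, so the
projection $R\to T$ is the norm.

\subsubsection*{Common properties}
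Extend the eigencharacter of $U$ to a character $\chi'$ of $R'$, by $\Lambda$
if $A=T$ and by a non-trivial additive character otherwise. The pair
$(a_G,a_H)$ fixes the point at which $\ev$ evaluates. So there is a character
$\chi$ of $R$ with
\begin{equation}\label{e:ev}
\ev(\omega(r,r')\phi)=\chi(r)^{-1}\chi'(r')\,\ev(\phi)
\qquad(r\in G_0a_G,\ r'\in Ua_H).
\end{equation}
No modulus character appears, since $A$ has no rational characters. On the
maximal unipotent subgroups these characters are generic, and on $TN$ we get
$\Lambda\psi_\xi$. In Case II, $\chi$ is $\Lambda_1$ on $\mathrm U(1)$. In Case
III it is the character in \eqref{e:wald}. We write $P,\alpha$ for the periods
attached to $(R,\chi)$, and $P',\alpha'$ for those attached to $(R',\chi')$.

We use the following facts.
\begin{itemize}
\item[(a)] The map defining $\cX_0$ is submersive at regular points. By Witt's
theorem, the regular points of $\cX_0$ form one orbit $G_0\backslash G^1$. This
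holds over $F$, over $F_v$, and over $\mathcal O_v$ for $v\notin S$.
\item[(b)] Each non-regular $x\in\cX_0(F)$ is fixed by a unipotent subgroup of
$R'$ which acts trivially on the values at $x$ and on which $\chi'\ne1$.
\end{itemize}
For (b), take $A$ in Case II, and also in Case $\mathrm I_W$ when $x_1=0$. For
the other points in Case I take $\{u(y,z):x\otimes y=0\}$. In Case III all
points of $\cX_0$ are regular.

Put $t_\phi(g)=\ev(\omega(g)\phi)$ for $g\in G^1$. Let $\cS$ be the space of
$\omega$ over $F_S$, and let $\cS_0$ be the subspace of functions with compact
support in the regular set. By (a):
\begin{itemize}
\item[(c)] For $\phi\in\cS_0$, the function $t_\phi$ has compact support modulo
$G_0$. These functions do not all vanish at $1$, and they form a module over
$C_c^\infty(G_0\backslash G^1)$.
\end{itemize}

\subsection{Accidental isomorphisms}\label{ss:acc}
In Case I we have $\bar H\simeq\mathrm{PGL}_4$ if $K=F\times F$. If $K=E$, then
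$\bar H\simeq\mathrm{PGU}(V)$, where $V$ is the sum of a hyperbolic plane and
$D$ with its norm form over $E$ \cite[\S15]{KMRT}. Up to scaling, every
isotropic $V$ arises in this way, and $V$ is split when $D$ is.

The group $R'$ of Case $\mathrm I_B$ and the group $R$ of Case II have the same
intrinsic description. Each is the connected stabilizer, in the Heisenberg
parabolic subgroup, of a generic character of the unipotent radical. So the two
Bessel data correspond, after replacing $\Lambda$ by $\Lambda^{-1}$ in Case II
if necessary. This does not change $\AI(\Lambda)$. On an adjoint group, all
Whittaker data are conjugate over $F$.

\subsection{Global pull-back computation}
Let $G(\mA)^+$ and $H(\mA)^+$ consist of the elements whose similitude occurs
in both groups. Extend $\phi\in\cS$ by the standard vector outside $S$, and let
$\theta_\phi$ be its theta kernel. The lift of a cusp form $f$ is
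\[
\theta(f,\phi)(h)=\int_{[G^1]}\theta_\phi(g_1g,h)f(g_1g)\,dg_1,
\qquad\lambda(g)=\lambda(h).
\]
The groups $G(\mA)^+$ and $H(\mA)^+$ cover $[\bar G]$ and $[\bar H]$, with one
exception. In Cases I and III with $K=E$, the group $G_D(\mA)^+$ covers the
half of $[\bar G_D]$ on which $\chi_E\circ\lambda=1$. We then extend lifts to
$G_D$ by zero.

The next proposition collects the familiar unfoldings; compare
\cite{PT,Mo,FM,FM2}.

\begin{proposition}\label{p:global}
For unramified $f$,
\begin{equation}\label{e:global}
P'(\theta(f,\phi))=\int_{G_0(F_S)\backslash G^1(F_S)}t_\phi(g)\,P(gf)\,dg .
\end{equation}
\end{proposition}

\begin{proof}
The kernel is a sum over $\cX(F)$. Integration over the centre of $U$ leaves
the terms in $\cX_0(F)$, and by (b) the non-regular terms contribute nothing to
$P'$. In Case I the integration over $y$ picks out $y_0$ from the theta series
of $\omega_0$. By (a), we may therefore replace the $(U,\chi')$-coefficient of
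the kernel by
\[
\sum_{\gamma\in G_0(F)\backslash G^1(F)}\ev(\omega(\gamma g,h)\phi).
\]
We unfold, which the rapid decay of $f$ permits, and conjugate the variable by
$a_G$. This gives
\[
P'(\theta(f,\phi))=\int_{[A]}\int_{G_0(F)\backslash G^1(\mA)}
\ev(\omega(g_1a_G,a_H)\phi)\,f(g_1a_G)\,\chi'(a_H)^{-1}\,dg_1\,da
\]
and then, by \eqref{e:ev}, the formula \eqref{e:global} with $\mA$ in place of
$F_S$.

It remains to see that, for $v\notin S$, the integrand vanishes unless
$g_v\in G_0(F_v)G^1(\mathcal O_v)$. In Cases II and III the point $g_v^{-1}x_0$
must be integral, and (a) applies if its reduction is regular. Otherwise we are
in Case II and a component of $g_v^{-1}e_1$ is divisible by a uniformizer. We
can then choose $c\in E_v$ such that $c\,g_v^{-1}e_1$ is integral and the
Eichler transformation $r\in R(F_v)$ attached to $(ce_1,e_2)$ has
$\chi(r)\ne1$. Since $g_v^{-1}rg_v$ is integral, $P(gf)=0$.

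In Case I we may assume, by the Iwasawa decomposition, that $g_v$ is the Levi
element given by $c\in\mathrm{GL}_2(F_v)$. If $t_\phi(g)\neq0$, then $c^{-1}$
and $y_0c$ are integral. In Case $\mathrm I_B$ this gives
$c\in\mathrm{GL}_2(\mathcal O_v)$. In Case $\mathrm I_W$ the same follows,
because an unramified Whittaker function vanishes unless $|\det c|\le1$.
\end{proof}

\section{Rallis inner product formula for similitude groups}

\subsection{The inner product formula}
Let $(\ ,\ )_+$ be the Petersson product, for the probability measure, on the
part of the automorphic quotient covered by $G(\mA)^+$ or $H(\mA)^+$. Let $\cV$
be a tempered space of cusp forms on $G$ which is stable under $G(\mA)^+$ and
lies in one near equivalence class. Put
\begin{equation}\label{e:rho}
\rho_{\mathrm I}=\frac{L(1,\cV,\std\otimes\chi_K)}{L(3,\chi_K)},\qquad
\rho_{\mathrm{II}}=L(\tfrac12,\cV\times\Lambda^{-1}),\qquad
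\rho_{\mathrm{III}}=\frac{2\,\zeta_K(2)\,L(1,\cV,\std)}{\zeta_F(2)\zeta_F(4)},
\end{equation}
and let $\rho$ be the one for the case at hand.

\begin{proposition}\label{p:rallis}
Assume that $\rho$ is finite and that the lifts of $\cV$ to the smaller groups
in the Witt tower of $H$ vanish. In Case III, assume also that $\cV$ is not
nearly equivalent to its conjugate under the outer automorphism. Then the lifts
are cuspidal, and for unramified $f,f'\in\cV$,
\begin{equation}\label{e:rallis}
(\theta(f,\phi),\theta(f',\phi'))_+
=\rho\int_{G^1(F_S)}(\omega(g)\phi,\phi')\,(gf,f')_+\,dg .
\end{equation}
\end{proposition}

\begin{proof}
For the isometry groups this is the Rallis inner product formula. We quote it
from \cite[Theorem~1.3]{GQT} in Cases I and III with $D$ split, and from
\cite{Ic} and \cite[Lemma~10.1]{Y2} in Case II. For non-split $D$ we quote the
quaternionic formula at $s=\frac12$ from \cite{Y1} and \cite[Lemma~10.1]{Y2}.

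In our normalization the constant is $\mathrm{vol}[G^1]\cdot L/(\kappa b)$.
Here $L$ is the $L$-value of $\cV$ in \eqref{e:rho}, $b$ is the denominator of
the unramified doubling integral, and $\kappa$ is the ratio of the Eisenstein
series to the mean of the theta function over $[H^1]$:
\[
\begin{array}{c|c|c|c}
 &\mathrm{vol}[G^1]& b&\kappa\\ \hline
\mathrm I&\zeta_F(2)\zeta_F(4)&\zeta_F(2)\zeta_F(4)L(3,\chi_K)&1\\
\mathrm{II}&2\prod_{j=1}^4L(j,\chi_E^j)&\prod_{j=1}^4L(j,\chi_E^j)&2\\
\mathrm{III}&2\zeta_K(2)&\zeta_F(2)\zeta_F(4)&1
\end{array}
\]
The references use full orthogonal groups. In Case I this makes no difference,
since the determinant character of $\mathrm O_6$ does not occur in the local
theta correspondence with $\mathrm{Sp}_8$. In Case III the other component of
$\mathrm O(Y')(F)$, if there is one, contributes a pairing of $\cV$ with its
outer conjugate. This is zero by assumption.

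To pass to similitudes, take $g_c,h_c$ with the same similitude
$c\in F_S^\times$. Apply the isometry formula to $g_cf$, $g_cf'$,
$\omega(g_c,h_c)\phi$ and $\omega(g_c,h_c)\phi'$, and conjugate the variable by
$g_c$. We obtain \eqref{e:rallis} with the two Petersson products taken over
$[H^1]h_c$ and $[G^1]g_c$. Now average over $c$.
\end{proof}

\subsection{Unramified correspondence}\label{ss:unr}
For Cases I and III we refer to \cite{GT,Mo,Ro}. In Case I the lift of $\pi_v$
has the Satake parameter of $\Pi_v$ if $K=F\times F$. If $K=E$, it has a
parameter $c_v$ whose base change is that of $\Pi_v$ to $E_v$, and whose degree
six $L$-factor is that of $\zeta_F(s)L(s,\std\otimes\chi_E)$. Conversely, $c_v$
determines $\pi_v$ up to twist by $\chi_{E}$. In Case III the lift of $\tau_v$
has the parameter of $\AI(\tau_v)$.

In Case II the correspondence preserves tempered Satake parameters. For the
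isometry groups this is well known~\cite{Ku}, and it settles the split places.
At an inert place the lift of $\sigma_v$ is therefore $\sigma_v$ or
$\sigma_v\otimes(\chi_E\circ\lambda)$. If these differ, then $\sigma_v$ stays
irreducible on $G^1$, and by Howe duality only one of them occurs.

To see that $\sigma_v$ occurs, restrict Schwartz functions to
$V_+^2=\mathrm{Mat}_2(E_v)$, with $V_+$ maximal isotropic. This map is invariant
under both Siegel unipotent radicals. Levi elements with equal similitudes and
components $c,c'\in\mathrm{GL}_2(E_v)$ send $\phi(x)$ to
$\Lambda(\det c'/\det c)\phi(c^{-1}xc')$, up to a positive character. The
Godement-Jacquet integrals then match each principal series with itself.

\subsection{Non-vanishing}\label{ss:nonv}
Let $\sigma$ be an irreducible cuspidal representation of an isometry group,
tempered at almost all places. We quote the following from \cite{KR},
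\cite{Moe} and \cite[Sections~9--10]{Y2}.
\begin{itemize}
\item[(N1)] For $\sigma$ on $G_D^1$, the function $L(s,\sigma\otimes\chi_K)$
has a pole at $s=1$ if and only if $\sigma$ has a non-zero lift to
$\mathrm{SO}(Y')$ for some skew-hermitian $Y'$ of rank two with discriminant
algebra $K$.
\item[(N2)] For $\sigma$ on $\mathrm{SO}(Y)$, a pole of $L(s,\sigma)$ at $s=1$
implies that $\sigma$ has a non-zero lift to $\mathrm U(X)$ for some hermitian
$X$ of rank two over $D$.
\item[(N3)] For $\sigma$ on $\mathrm U_{2,2}$, if the central value of the
standard $L$-function, twisted according to the kernel of Case II, is non-zero,
then $\sigma$ has a non-zero lift to $\mathrm U(V)$ for some $V$ of dimension
four.
\end{itemize}
Lifts to spaces smaller than these vanish, since they would force non-tempered
Satake parameters. In particular the lifts in (N1)--(N3) are cuspidal. The
hypotheses of Proposition~\ref{p:rallis} always hold in Case II, and they hold
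in Case I when $\rho_{\mathrm I}$ is finite. In Case III they hold for a
tempered $\tau$ which is not nearly equivalent to its conjugate, since such a
$\tau$ has no lift to $\mathrm{SL}_2$.

\section{Transfer of explicit formulas}

\subsection{Statement}
We keep the hypotheses of Proposition~\ref{p:rallis}. In this section $S$ is
fixed, groups stand for their $F_S$-points, and constants refer to $(\ ,\ )_+$.
Let $\theta_S(\cV)$ be the span of the $\theta(f,\phi)$ with $f\in\cV$
unramified and $\phi\in\cS$.

\begin{proposition}\label{p:transfer}
The space $\theta_S(\cV)$ is tempered.
\begin{enumerate}
\item If $\theta_S(\cV)$ has constant $C'$, then $\cV$ has constant $\rho C'$.
\item Suppose that $\rho\ne0$, in Case $\mathrm I_W$ or {\rm III}. If $\cV$ has
constant $C$, then $\theta_S(\cV)$ has constant $C/\rho$. If $\alpha\neq0$ on
the unramified forms in $\cV$, then $\alpha'\ne0$ on $\theta_S(\cV)$.
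\end{enumerate}
\end{proposition}

\subsection{Local pull-back computation}
For $\Phi\in C^w(\bar G)$ and $\phi,\phi'\in\cS$, put
\[
\Psi(h)=\int_{G^1}(\omega(g_1g,h)\phi,\phi')\,\Phi(g_1g)\,dg_1,
\qquad\lambda(g)=\lambda(h).
\]
Functions on the open subgroups $G^+$ and $H^+$ are extended by zero.

\begin{lemma}\label{l:estimate}
The integral converges absolutely, and $\Psi\in C^w(\bar H)$ depends
continuously on each of $\Phi,\phi,\phi'$.
\end{lemma}

\begin{proof}
Derivatives of $\Psi$ fall on $\phi$ and $\phi'$, and the image of $H^1$ has
finite index in $\bar H$. So it suffices to bound $\Psi$ on $H^1$, one place at
a time. Let $x=(x_i)$ and $y=(y_j)$ be the logarithmic Cartan coordinates of
$g_1$ and $h$. There are four for a unitary group. For the other groups there
is one, taken non-negative, for each pair of inverse eigenvalues.

A split semisimple symplectic transformation with eigenvalues $c_k^{\pm1}$,
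$|c_k|\ge1$, acts by dilations in a suitable Schr\"odinger model. Its matrix
coefficients are therefore $O(\prod|c_k|^{-1/2})$. Hence
$|(\omega(g_1,h)\phi,\phi')|$ is at most $e^{-w}$ times continuous seminorms of
$\phi$ and $\phi'$, where
\[
w=\sum_{i,j}\max(x_i,y_j)\quad\text{(Cases I, III)},\qquad
w=\frac12\sum_{i,j}|x_i-y_j|\quad\text{(Case II)}.
\]
Let $\varrho_G,\varrho_H$ be the half sums of the positive roots, and put
$n(t)=\#\{i:x_i>t\}-\#\{j:y_j>t\}$. Writing each term as an integral over $t$,
we find that $w-\varrho_G(x)-\varrho_H(y)$ equals
\[
\frac12\int_0^\infty n(t)(n(t)+1)\,dt
\qquad\text{or}\qquad
\frac12\int_{-\infty}^\infty n(t)^2\,dt,
\]
respectively. Both are at least $\frac12\max(0,\|x\|-\|y\|)$ for the sup norm.
The product of $|\Phi|$ and the Cartan density is
$O(e^{\varrho_G(x)}(1+\|x\|)^d)$. Integration over $x$ gives
$\Psi(h)\ll e^{-\varrho_H(y)}(1+\|y\|)^{d'}\ll\Xi(h)\varsigma(h)^{d'}$.
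\end{proof}

\begin{lemma}\label{l:local}
For $\Phi\in C^w(\bar G)$ and $\phi,\phi'\in\cS_0$,
\begin{equation}\label{e:local}
\alpha'(\Psi)=\iint_{(G_0\backslash G^1)^2}
t_\phi(g)\,\overline{t_{\phi'}(g')}\;
\alpha\big(\Phi(g'^{-1}\,\cdot\,g)\big)\,dg\,dg' .
\end{equation}
\end{lemma}

\begin{proof}
We first claim that $u\mapsto(\omega(u)\phi,\phi')$ is a Schwartz function on
$U$, and that
\begin{equation}\label{e:fourier}
\int_U(\omega(u)\phi,\phi')\,\chi'(u)^{-1}\,du
=\int_{G_0\backslash G^1}t_\phi(g')\,\overline{t_{\phi'}(g')}\,dg' .
\end{equation}
In Cases II and III the function is the Fourier transform of the push-forward
of $\phi\overline{\phi'}$ under $q$. By (a) this push-forward is smooth with
compact support, and \eqref{e:fourier} is Fourier inversion at $q(x_0)$.

In Case I the function is
$\int\psi(z(x,x))\,(\rho_0(x\otimes y)\phi(x),\phi'(x))\,dx$. Here $x$ stays in
a compact set on which $y\mapsto x\otimes y$ is injective and $(x,x)$ is
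submersive, so the function is Schwartz in $(y,z)$. Fourier inversion in $z$
restricts $x$ to the points $x_0g'$. There the integrand is the pairing of
$\rho_0(x_0\otimes y)\,\omega(g')\phi(x_0)$ with $\omega(g')\phi'(x_0)$, and
Fourier inversion in $y$ evaluates both functions at $y_0$.

In all cases the measure obtained on $G_0\backslash G^1$ comes from an
invariant gauge form which is a generator outside $S$. By the product formula it
is our quotient measure. This proves the claim.

Both sides of \eqref{e:local} are continuous in $\Phi$, by Lemma~\ref{l:estimate}
and (c). So we may assume that $\Phi\in C_c^\infty(\bar G)$. The product of $A$
and the centre of $G^1$ acts properly on the regular set. Hence the integrand of
\[
\int_A\int_{G^1}\int_U(\omega(g_1a_G,ua_H)\phi,\phi')\,
\Phi(g_1a_G)\,\chi'(ua_H)^{-1}\,du\,dg_1\,da
\]
has compact support in $(a,g_1)$ and is Schwartz in $u$. The integral thus
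converges absolutely and equals $\alpha'(\Psi)$. Apply \eqref{e:fourier} to
$\omega(g_1a_G,a_H)\phi$, substitute $g'g_1a_G=a_Gg$, and use \eqref{e:ev}. We
get
\[
\int_{G_0\backslash G^1}\overline{t_{\phi'}(g')}
\int_A\int_{G^1}t_\phi(g)\,\Phi(g'^{-1}a_Gg)\,\chi(a_G)^{-1}\,dg\,da\,dg' .
\]
Since $t_\phi(g_0g)=\chi(g_0)^{-1}t_\phi(g)$, the integrals over $A$ and $G_0$
combine to the integral over $R$. This is \eqref{e:local}.
\end{proof}

To pass from $\cS_0$ to $\cS$ we use a standard remark.
\begin{itemize}
\item[(J)] Let a distribution $I$ be supported on a submanifold $Z$. Suppose
that $u-1$ raises the order of vanishing along $Z$, and that $I\circ u=cI$ with
$c\neq1$. Then $I=0$.
\end{itemize}
Indeed $(c-1)^nI=I\circ(u-1)^n$, and the right side vanishes once $n$ exceeds
the order of $I$. At a finite place one takes $n=1$.

\begin{lemma}\label{l:dense}
In Cases $\mathrm I_W$ and {\rm III}, let $I$ be a continuous functional on
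$\cS$ which transforms by $\chi'$ under the unipotent radical of $R'$. If $I$
vanishes on $\cS_0$, then $I=0$.
\end{lemma}

\begin{proof}
We may work one place at a time. The support of $I$ consists of non-regular
points of $\cX_0$, which settles Case III. In Case $\mathrm I_W$ it consists of
dependent pairs $(x_1,x_2)$. Let $l$ be a linear form on $F_v^4$. On the open
set $l(x_1)\ne0$, the group $A$ acts freely with slice $l(x_2)=0$. So there $I$
comes from a $(U,\chi')$-equivariant distribution on the slice, supported on
$x_2=0$. This distribution vanishes by (J), applied to $u((0,y_2),0)$. Hence $I$
is supported on $x_1=0$, and (J) applies to an element of $A$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:transfer}}
Put $\theta=\theta(f,\phi)$, $\theta'=\theta(f',\phi')$ and
$\Phi(g)=(gf,f')_+$. We have $h\theta=\theta(gf,\omega(g,h)\phi)$, so
\eqref{e:rallis} gives $(h\theta,\theta')_+=\rho\Psi(h)$. The lifts are
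therefore tempered, by Lemma~\ref{l:estimate}. For $\phi,\phi'\in\cS_0$ and any
number $C'$, formulas \eqref{e:global} and \eqref{e:local} give
\begin{multline*}
P'(\theta)\overline{P'(\theta')}-C'\alpha'(\theta,\theta')\\
=\iint t_\phi(g)\overline{t_{\phi'}(g')}
\Big[P(gf)\overline{P(g'f')}-\rho C'\,\alpha(gf,g'f')\Big]\,dg\,dg' .
\end{multline*}
If the left side is always zero, then by (c) the continuous function in
brackets vanishes at $g=g'=1$. This proves (1).

If the bracket is zero, then the left side vanishes on $\cS_0\times\cS_0$. It is
continuous and equivariant in each of $\phi$ and $\phi'$, so it vanishes on
$\cS\times\cS$ by Lemma~\ref{l:dense}. The last assertion of (2) follows from
\eqref{e:local} and (c). \qed

\section{Explicit formula for Whittaker periods}

In this section and in \ref{ss:general} and \ref{ss:twist} we assume:
\begin{equation}\label{e:assume}
\text{$\Pi$ is cuspidal and $L(s,\std\otimes\chi_E)$ has no pole at $s=1$.}
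\end{equation}
Then $\rho_{\mathrm I}$ is finite and non-zero for both choices of $K$. We
write $\rho_E$ for its value when $K=E$. It does not depend on $D$.

\subsection{The group $\mathrm{GSp}_4$}
\begin{proposition}\label{p:gsp}
The space $\cA$ has Whittaker constant $C_W$.
\end{proposition}

\begin{proof}
Take Case $\mathrm I_W$ with $K=F\times F$. The lifts of $\cA$ are cusp forms on
$\mathrm{PGL}_4$, and they lie in $\Pi$ by strong multiplicity one. We have
$L(s,\Pi,\Ad)=L(s,\pi,\Ad)L(s,\std)$. By Proposition~\ref{p:transfer}(1) and
\eqref{e:gl4}, the space $\cA$ has constant
\[
\frac{L(1,\std)}{\zeta_F(3)}\cdot
\frac{\zeta_F(2)\zeta_F(3)\zeta_F(4)}{L(1,\pi,\Ad)L(1,\std)}=C_W .\qedhere
\]
\end{proof}

\subsection{The group $\mathrm{GU}_{2,2}$}
Now take Case I with $K=E$. Let $\cC_D$ be the sum of the irreducible cuspidal
representations of $\bar H\simeq\mathrm{PGU}(V)$ which have the Satake parameters
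$c_v$ of \ref{ss:unr} almost everywhere. Write $\cC$ for $\cC_D$ when $D$ is
split. The full theta lift $\theta(\cA_D)$ is contained in $\cC_D$.

\begin{lemma}\label{l:onto}
Let $\sigma\subset\cC_D$ be irreducible and orthogonal to $\theta(\cA_D)$. Then
$D$ is not split, and the Bessel period vanishes on $\sigma$.
\end{lemma}

\begin{proof}
Lift $\sigma$ back to $G_D$. The lift is cuspidal. Let $\Pi'$ be the transfer of
one of its constituents. At almost every place $\Pi'_v$ is $\Pi_v$ or
$\Pi_v\otimes\chi_{E}$. By strong multiplicity one for isobaric
representations~\cite{JS},
\[
\Pi'\boxplus(\Pi'\otimes\chi_E)=\Pi\boxplus(\Pi\otimes\chi_E).
\]
As $\Pi$ is cuspidal, $\Pi'$ is $\Pi$ or $\Pi\otimes\chi_E$. So on $G_D(\mA)^+$
each backward lift agrees with a form in $\cA_D$. By adjointness it is
orthogonal to itself, and hence it is zero.

Let $\sigma_1$ be a constituent of the restriction of $\sigma$ to
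$\mathrm{SO}(Y)(\mA)$. Its $L$-function $\zeta_F(s)L(s,\std\otimes\chi_E)$ has a
pole at $s=1$. By (N2) it has a non-zero lift to some $\mathrm U(X)$, and we have
just seen that $X$ is not hyperbolic. So $D$ is not split and $X$ is definite at
some real place $v$. In the mixed model for $X_v$, a $(U,\chi')$-equivariant
functional is supported at $x=0$, and it vanishes by (J). Since $\sigma_{1,v}$ is
a quotient of this Weil representation, $\sigma_1$ has no Fourier coefficient
for $(U,\chi')$. This holds for every $\sigma_1$, so the Bessel period vanishes
on $\sigma$.
\end{proof}

We next compare $(\ ,\ )_+$ with $(\ ,\ )$ on $G_D$. We have
$(f,f')_+=(f,f')+((\chi_E\circ\lambda)f,f')$.
\begin{itemize}
\item If $\Pi\not\simeq\Pi\otimes\chi_E$, the last term vanishes on $\cA_D$. Put
$\cA_D^+=\cA_D$ and $e=1$.
\item If $\Pi\simeq\Pi\otimes\chi_E$, then $\cA_D=\cA_D^+\oplus\cA_D^-$, where
$\cA_D^\pm$ consists of the forms supported on $\chi_E\circ\lambda=\pm1$. Put
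$e=2$.
\end{itemize}
In both cases $\cA_D^+$ is stable under $G_D(\mA)^+$ and has the same theta lift
as $\cA_D$. On $\cA_D^+$ we have $(\ ,\ )_+=e\,(\ ,\ )$.

\begin{proposition}\label{p:gu}
The space $\cC$ is tempered and has Whittaker constant $C_W/(e\rho_E)$. The
Whittaker period is not zero on $\cC$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:gsp}, $\cA^+$ has constant $C_W/e$ with respect to
$(\ ,\ )_+$. By Proposition~\ref{p:transfer}(2), $\theta_S(\cA^+)$ has constant
$C_W/(e\rho_E)$. By the last remark of \ref{ss:constants}, so does the union
$\theta(\cA)$ of these spaces. It is dense in $\cC$ by Lemma~\ref{l:onto}. The
last assertion follows from \eqref{e:global} and (c), because $\cA$ has a generic
member.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We show that $\pi\subset\cA_D$ has the Bessel constant $C_B$ of \eqref{e:CB}.

\subsection{The main case}\label{ss:general}
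Assume \eqref{e:assume}. By \ref{ss:acc} we may regard $\theta(\cA_D^+)$ as a
tempered space on $\mathrm{PGU}(V)$. Its lift in Case II lies in $\cC$, and
$\rho_{\mathrm{II}}=L(\frac12,\pi\times\AI(\Lambda))$, by \ref{ss:unr}. Apply
Proposition~\ref{p:transfer}(1), first in Case II and then in Case $\mathrm I_B$.
By Proposition~\ref{p:gu}, the space $\cA_D^+$ has Bessel constant
\[
e\cdot\rho_E\cdot L(\tfrac12,\pi\times\AI(\Lambda))\cdot\frac{C_W}{e\rho_E}=C_B
\]
with respect to $(\ ,\ )$. This proves the theorem if
$\Pi\not\simeq\Pi\otimes\chi_E$.

\subsection{The case when $\Pi\simeq\Pi\otimes\chi_E$}\label{ss:twist}
We still assume \eqref{e:assume}. The group $TN(\mA)$ preserves the orthogonal
summands $\cA_D^\pm$, and the Bessel period vanishes on $\cA_D^-$. So it remains
to show that $\alpha=0$ on $\cA_D^-$ when $C_B\ne0$. By (U), it suffices to find
one $D'$ such that the Bessel period is non-zero on $\cA_{D'}$. For then, with
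$S$ large, every equivariant functional is a multiple of that period.

For each four-dimensional $V$, let $\cC_V$ be the cuspidal near equivalence class
on $\mathrm{PGU}(V)$ with parameters $c_v$. The lifts of all the $\cC_V$ span a
dense subspace of $\cC$. Indeed, backward lifts of $\cC$ lie in $\cC_V$. So they
all vanish on the orthogonal complement of that subspace, and since $C_B\neq0$,
the complement is zero by (N3).

By Proposition~\ref{p:gu}, the Whittaker period is non-zero on the lift of some
$\cC_V$. By the proof of Proposition~\ref{p:global}, $\cX_0$ then has a regular
rational point, and the corresponding Bessel period is non-zero on $\cC_V$. In
particular $V$ is isotropic, so $\cC_V=\cC_{D'}$ for some $D'$. By
Lemma~\ref{l:onto}, the Bessel period is non-zero on $\theta(\cA_{D'})$. By
\eqref{e:global}, it is non-zero on $\cA_{D'}$.

\begin{Remark}
This case does occur. An example is $\Pi=\tau_0\boxtimes\AI(\nu)$, with $\tau_0$
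non-dihedral on $\mathrm{PGL}_2$ and $\nu$ a character of $[T]$ with $\nu^4\ne1$.
Such a $\Pi$ is not the transfer of a Yoshida lift. It appears to be missing
from the dichotomy in \cite[Lemma~4.4]{FM}.
\end{Remark}

\subsection{The case of Yoshida lifts}
Suppose that \eqref{e:assume} fails. Consider Case III, with a cuspidal $\tau$
such that $\AI(\tau)=\Pi$, where $K=F\times F$ if $\ell(\pi)=2$ and $K=E$ if
$\ell(\pi)=1$. Then $\tau$ is tempered and is not nearly equivalent to its
conjugate. Moreover $L(s,\pi,\Ad)=L(s,\tau,\Ad)L(s,\tau,\std)$. By \eqref{e:wald},
\eqref{e:rho} and Proposition~\ref{p:transfer}(2), the space $\theta(\tau)$ has
Bessel constant
\[
\tfrac12\,L(\tfrac12,\pi\times\AI(\Lambda))\,C_W
\]
with respect to $(\ ,\ )_+$. On $\theta(\tau)$ this product is $(\ ,\ )$ if
$K=F\times F$, and it is $2(\ ,\ )$ if $K=E$. In both cases $\theta(\tau)$ has
constant $C_B$ with respect to $(\ ,\ )$. It remains to choose $Y'$ and $\tau$.

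\subsubsection*{The case when $\ell(\pi)=1$}
Now $L(s,\Pi,\wedge^2\otimes\chi_E)$ has a pole at $s=1$. So
$\Pi\simeq\Pi\otimes\chi_E$, and $\Pi=\AI(\tau)$ with $\tau$ cuspidal on
$\mathrm{GL}_2(\mA_E)$ \cite{AC}. Let $\tau^c$ be the Galois conjugate of $\tau$
and $\omega_\tau$ its central character. The function
\[
L(s,\Pi,\wedge^2)L(s,\Pi,\wedge^2\otimes\chi_E)
=L(s,\tau\times\tau^c)L(s,\omega_\tau)^2
\]
has a double pole at $s=1$, so $\omega_\tau=1$.

Take the split quaternion algebra and $\xi'$ with $F[\xi']\simeq F\times F$. Then
$\bar G=\mathrm{PGL}_2(E)$ and $\theta(\tau)\subset\cA$. The local Bessel period
is non-zero on $\theta(\tau)$, by Proposition~\ref{p:transfer}(2). By (U), both
sides of the desired identity on $\bigoplus_D\cA_D$ are multiples of one
hermitian form of rank one. They agree on $\theta(\tau)$, where that form is not
zero. So they agree everywhere.

\subsubsection*{The case when $\ell(\pi)=2$}
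We may assume that every $\pi_v$ has a Bessel functional, since otherwise both
sides vanish. Let $G'$ be the group of $g\in G_D(\mA)$ such that $\lambda(g_v)$
is a norm from $E_v$ at every archimedean place. It contains $TN(\mA)$ and covers
$[\bar G_D]$. The restriction of $\pi$ to $G'$ is a finite direct sum of
irreducible representations. Exactly one summand $\pi_0$ carries the Bessel
functional, and it suffices to treat $\pi_0$.

The function $L(s,\std)$ has a pole at $s=1$. By (N1), a constituent $\pi_1$ of
the restriction of $\pi_0$ to $G_D^1(\mA)$ has a non-zero lift to
$\mathrm{SO}(Y')$, for some $Y'$ of rank two and trivial discriminant. We claim
that $Y'$ represents $\xi$.

The constituents of $\pi_{0,v}$ on $G_D^1(F_v)$ are conjugate under $G'_v$. So
$\pi_{1,v}$ has a non-zero $(N,\psi_{c\xi})$-equivariant functional for some
$c\in\lambda(G'_v)$. Since $\pi_{1,v}$ is a quotient of $\cS(Y'_v)$, the space
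$Y'_v$ represents $c\xi$. If $v$ is archimedean, then $c$ is a norm from $E_v$. If
$v$ is finite, then every element of $F_v^\times$ is a similitude factor of
$Y'_v$. In both cases $Y'_v$ represents $\xi$. The claim follows from the Hasse
principle for representation by forms of rank at least two
\cite[Chapter~10, \S4]{Sch}.

Thus $Y'$ is as in Case III, and $G'\subset H(\mA)^+$. The backward lift of
$\pi_0$ to $\mathrm{GSO}(Y')$ is non-zero and cuspidal. So there is an irreducible
cuspidal $\tau$ such that $\theta(\tau)$ is not orthogonal to $\pi_0$. By
\ref{ss:unr} and strong multiplicity one, $\AI(\tau)=\Pi$. The space
$\theta(\tau)\subset\cA_D$ is stable under $G'$, and by (U) the representation
$\pi_0$ of $G'$ occurs only once in $\cA_D$. Hence $\pi_0$ lies in the closure of
$\theta(\tau)$, and it has constant $C_B$. This completes the proof of
Theorem~\ref{main}. \qed

\end{document}
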